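# The vacuum at null infinity is a pure Hadamard state on radiative, long-range and trapping spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vasy and Wrochna proved that the asymptotic data of the wave equation at null infinity define Hadamard two-point functions. Their spacetimes are non-trapping, short-range and smooth on a radial compactification, and they assume spectral hypotheses. We remove non-trapping, allow gravitational radiation and arbitrarily slow power decay, and make no asymptotic assumption at spacelike or past infinity. The spectral hypotheses are replaced by one inequality, which is automatic for decaying perturbations of Minkowski space of any size. We also prove that the state is pure.

## 1. Introduction

### 1.1 The problem and known results

Let $(M,g)$ be globally hyperbolic, of dimension $n\ge3$ and signature $(+,-,\dots,-)$. Let $P=\Box_g+V$ with $V$ smooth and real, where $\Box_\eta=\partial_t^2-\Delta$ on Minkowski space. Put $G=G_{\rm ret}-G_{\rm adv}$. Inner products are linear in the second argument.

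Continuous Hermitian forms $\Lambda^\pm$ on $C_c^\infty(M)$ are *two-point functions* if
$$\Lambda^\pm\ge0,\qquad \Lambda^\pm(f_1,Pf_2)=0,\qquad (\Lambda^+-\Lambda^-)(f_1,f_2)=i\langle f_1,Gf_2\rangle .$$
They then define a quasi-free state. Let $\mathcal N^\pm$ be the null covectors that are positive, respectively negative, on future timelike vectors. The state is *Hadamard* if ${\rm WF}'(\Lambda^\pm)$ consists of the pairs in $\mathcal N^\pm\times\mathcal N^\pm$ lying on a common bicharacteristic.

The question is whether splitting the radiation field into positive and negative frequencies gives such a state. The best results known to me are the following.

* For the conformal wave equation, the state of Dappiaggi, Moretti and Pinamonti is Hadamard [Mor, DMP] and pure [GW1]. This requires a conformal metric that is smooth across null infinity and at a point representing timelike infinity.
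* Vasy and Wrochna [VW, Theorem 1.1] prove the Hadamard property on the non-trapping Lorentzian scattering spaces of [BVW], under hypotheses on resonances and kernels. This class excludes a mass term and gravitational radiation.
* In and out states of *massive* fields are Hadamard on asymptotically static spacetimes [GW2]. See [Mol] for massive fields on asymptotically flat spacetimes.

The asymptotics at null infinity used below are modelled on those of Hintz and Vasy [HV2], who study the regularity and decay of classical waves.

### 1.2 Hypotheses

**The model.** Put $\nu=(n-2)/2$. Let $X$ be a compact connected $(n-1)$-manifold with interior $\Sigma$ and boundary $S\neq\emptyset$. Enlarge it slightly across $S$ to $\tilde X$. Let $v\in C^\infty(\tilde X)$ be positive exactly on $\Sigma$, and let it be the first coordinate of a collar $(-v_0,v_0)_v\times S_y$. On $(0,\infty)_r\times\tilde X$ take a Lorentzian metric and an operator
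$$g_0=\mathsf a\,dr^2+2r\,dr\,\alpha-r^2\tilde h,\qquad P_0=\Box_{g_0}+r^{-2}V_0 .$$
Here $\mathsf a,V_0$ are real functions, $\alpha$ is a one-form and $\tilde h$ is a symmetric 2-tensor, all smooth on $\tilde X$. Assume:

* **(M1)** $\mathsf a=v+O(v^2)$, $\alpha=\frac12dv+O(v)$, and $h=\tilde h|_{TS}$ is Riemannian.
* **(M2)** Over $\Sigma$, both $Z=r\partial_r$ and $d\tau$ are timelike, where $\tau=\frac12\log(r^2v)$.

Write ${\rm vol}_{g_0}=r^{n-1}dr\,d\mu_X$. The formula $N\varphi=r^{\nu+2}P_0(r^{-\nu}\varphi)$ defines a formally self-adjoint operator on $\tilde X$. Our only spectral hypothesis is:

* **(H)** There is $\lambda_0>0$ with $\langle\varphi,N\varphi\rangle_{L^2(\mu_X)}\ge\lambda_0\|\varphi\|^2_{L^2(\mu_X)}$ for all $\varphi\in C_c^\infty(\Sigma)$.

**The spacetime.** Put $u=rv$, $\hat v=\langle u\rangle/r$ and $\Omega_{c,r_0}=\{u\ge-c,\ r\ge r_0\}$. We write $\mathcal O(\cdot)$ for a bound that holds on each $\Omega_{c,r_0}$ with $r_0$ large. The bound must persist under repeated differentiation by $Z$ and, in the collar, by $\langle u\rangle\partial_u$ at fixed $r,y$. Assume:

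* **(A1)** An open subset of $(0,\infty)\times\tilde X$ is identified with an open subset of $M$, with $\tau\to+\infty$ towards the future. For each $c$ and large $r_0$, it contains $\Omega_{c,r_0}$, and $\Omega_{c,r_0}$ is closed in $M$.
* **(A2)** For some $\delta>0$, $V-r^{-2}V_0=\mathcal O(r^{-1-\delta}\langle u\rangle^{-1})$, and $g-g_0$ has components $\mathcal O(r^{-\delta})$. In the collar, components refer to the coframe $\hat v^{1/2}dr,\ \hat v^{-1/2}du,\ r\,dy^j$. Elsewhere they refer to $dr$ and $r$ times coordinate differentials of $X$.
* **(A3)** For each compact $K\subset M$ there is $c$ such that $J^+(K)\setminus\Omega_{c,r_0}$ is relatively compact for all large $r_0$.

No bounds on angular derivatives are imposed. Condition (A3) excludes black holes, but null geodesics need not reach null infinity.

### 1.3 Results

**Theorem 1.** *Assume (M1), (M2), (H) and (A1)–(A3).*

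1. *For $f\in C_c^\infty(M)$, the radiation field $Rf(u,y)=\lim_{r\to\infty}r^\nu G_{\rm ret}f$ exists in $L^2(S,dh)$, locally uniformly in $u$, and is bounded in $u$. With $\widehat F(\omega)=\int e^{-i\omega u}F\,du$, the forms*
$$\Lambda^\pm(f_1,f_2)=\frac1\pi\int_{\pm\omega>0}|\omega|\,\langle\widehat{Rf_1}(\omega),\widehat{Rf_2}(\omega)\rangle_{L^2(S)}\,d\omega\tag{1}$$
*are finite and continuous.*
2. *They are two-point functions.*
3. *They are Hadamard.*
4. *The functions $\widehat{Rf}$ are dense in $L^2(|\omega|\,d\omega\,dh)$. Hence the state is pure.*

Reversing time gives the same statement at past null infinity.

**Corollary 2.** *Let $g=\eta+\mathsf k$ be a Lorentzian metric on $\mathbb R_t\times\mathbb R^{n-1}_{z}$ whose slices $t={\rm const}$ are spacelike Cauchy surfaces. Put $r=t+|z|$, $u=t-|z|$ and $L=\partial_t+\partial_{|z|}$. Let $e$ run over local orthonormal frames of the unit sphere. Suppose that for some $\delta>0$ one of the following holds uniformly in $t\ge1$.*

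* *(a) The Cartesian components of $\mathsf k$ are $\mathcal O(r^{-\delta})$. In the region $|z|\ge t/2$, which here plays the role of the collar, $\mathsf k(L,e)=\mathcal O(r^{-\delta}\hat v^{1/2})$ and $\mathsf k(L,L)=\mathcal O(r^{-\delta}\hat v)$.*
* *(b) $\partial^\beta_{t,z}\mathsf k=O(r^{-\delta-|\beta|})$ for all $\beta$.*

*Then Theorem 1 applies to $\Box_g$, in case (b) after a change of coordinates. No smallness, non-trapping or spectral assumption is needed.*

Case (a) covers the vacuum metrics from the nonlinear stability of Minkowski space in [HV1]. In tortoise coordinates they satisfy $\mathsf k=\mathcal O(r^{-1+\varepsilon})$ and $\mathsf k(L,L)=\mathcal O(r^{-1+\varepsilon}\hat v^{b})$, for some $b>0$ and all $\varepsilon>0$. This implies (a) because $\hat v\ge1/r$.

**Proposition 3.** *Let $(M,g)$ be the interior of an asymptotically Minkowski spacetime in the sense of [VW, §2], with boundary defining function $\rho$. Suppose it is globally hyperbolic and $d\rho$ is timelike over the closed future cap. Then (M1), (M2) and (A1)–(A3) hold.*

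*Suppose also that $0$ is not a resonance of the retarded problem, and that the inverse $P_-^{-1}$ of [VW] at weight $l=0$ is the retarded propagator. Then (H) holds.*

By [VW, §5.4], their future data are Mellin transforms of the two halves of $|\omega|\widehat{Rf}$. Their two-point functions are therefore (1), up to sign conventions.

So Theorem 1 contains [VW, Theorem 1.1] subject to two provisos. The condition on $d\rho$ is the future half of the criterion for global hyperbolicity quoted in [VW, §2.4]. The condition on $P_-^{-1}$ sets aside the case where [VW] has only generalized inverses and works on a subspace of finite codimension. The Feynman and de Sitter results of [VW] are not addressed here.

Section 6 gives an example with trapping, and shows that $\lambda_0>0$ cannot be weakened to $\lambda_0\ge0$.

**Method.** Inside a sufficiently early light cone, the equation is conformal to a stationary one, up to an error that decays exponentially in $\tau$. The commutator of this error with a smooth projection onto positive $\tau$-frequencies is smoothing in $\tau$. This replaces the radial point estimates of [VW] and is insensitive to trapping.

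We use the standard theory of the Cauchy problem [BGP] without comment.

## 2. Reduction to an asymptotically stationary problem

We may assume $\delta\le\frac12$. Since $r\,dv=du-v\,dr$, (M1) gives in the collar
$$\begin{aligned}g_0={}&O(v^2)\,dr^2+(1+O(v))\,dr\,du+O(1)\,du^2\\&+O(v)\,dr\,r\,dy+O(1)\,du\,r\,dy-r^2(h+O(v)),\end{aligned}\tag{2}$$
with coefficients smooth in $(v,y)$. Because $1/r\le\hat v\le C$, we have the following criterion.

**(C)** Suppose a tensor has coefficients $\mathcal O(1/r)$ in the coframe $dr,du,r\,dy$, and its $dr^2$ coefficient is $\mathcal O(\hat v/r)$. Then it is $\mathcal O(r^{-1/2})$ in the coframe of (A2).

**Shifts.** For large $r$, replace the collar coordinate $v$ by $v+c\chi_0(v)/r$, where $\chi_0$ is a cutoff equal to $1$ near $0$. Near $S$ this replaces $u$ by $u+c$. By (2), the old and new model metrics differ by a tensor as in (C), so (A1)–(A3) persist. The field $Rf$ is only translated, and (1) is unchanged.

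**Stationary coordinates.** Over $\Sigma$ put
$$x=v^{1/2}=e^{-\ell},\qquad w=\log u=\tau-\ell .$$
Then $r=e^{\tau+\ell}$, and $Z=\partial_\tau$ on $\mathbb R_\tau\times\Sigma$. The collar becomes an end $(\ell_0,\infty)\times S$. Fix a Riemannian metric $\gamma$ and a smooth measure $\mu$ on $\Sigma$, equal on the end to $d\ell^2+x^{-2}h$ and $d\ell\,dh$. Tensors are measured with $d\tau^2+\gamma$. We have
$$v^{1/2}dr=e^\tau(d\tau+d\ell),\qquad v^{-1/2}du=e^\tau(d\tau-d\ell),\qquad r\,dy=e^\tau x^{-1}dy .$$
Hence $e^{-2\tau}g_0$ is stationary and equals $d\tau^2-\gamma+O(x)$. On $\{u\ge1\}$, the perturbations $e^{-2\tau}(g-g_0)$ and $e^{2\tau}(V-r^{-2}V_0)$ are $O(r^{-\delta})$, together with all their $\tau$-derivatives.

Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\frac12,\infty)$. For large $T$, multiply both perturbations by $\chi(w)\chi(\tau-T+1)$. This gives a *modified* metric and potential on all of $\mathbb R\times\Sigma$. The slices $\tau={\rm const}$ are Cauchy surfaces, because $\gamma$ is complete and the speed of light is bounded. The modified operator equals $P$ near the closure of
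$$\mathcal U=\{\tau>T,\ w-r^{-\delta/2}>1\}.$$

**Lemma 4.** *Let $K\subset M$ be compact. After any sufficiently large shift, and for all large $T$:*

1. *$J^+(K)\setminus\mathcal U$ is compact.*
2. *For $f\in C_c^\infty(\mathcal U)$, $G_{\rm ret}f$ is supported in $\mathcal U$ and equals the retarded solution of the modified equation.*
3. *There is a continuous linear map $f\mapsto f'\in C_c^\infty(\mathcal U)$, defined for $f$ supported in $K$, with $f-f'\in PC_c^\infty(M)$.*

*Proof.* By (A3), we can shift so that $J^+(K)\setminus\{u\ge10,\ r\ge r_0\}$ is relatively compact for all large $r_0$. This gives (1).

Where $1\le w\le2$ we have $x=O(r^{-1/2})$. There $d(w-r^{-\delta/2})$ has squared length $2\delta r^{-\delta/2}+O(r^{-\delta})>0$ for the metric $e^{-2\tau}g$. So both functions defining $\mathcal U$ increase along future causal curves at the corresponding parts of $\partial\mathcal U$. By (A1), no such curve leaves $\mathcal U$. Uniqueness for the Cauchy problem gives (2).

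For (3), put $f'=f-P(\beta G_{\rm ret}f)$, where $\beta\in C_c^\infty(M)$ equals $1$ near $J^+(K)\setminus\mathcal U$. ∎

Both $R$ and $G$ vanish on $PC_c^\infty(M)$. So we can work with the modified operator.

**The Lagrangian.** Write $\phi=r^{-\nu}\psi$ and $\hat g=e^{-2\tau}g$. Then
$$\big(g^{-1}(d\bar\phi,d\phi)-V|\phi|^2\big){\rm vol}_g=\big(\hat g^{-1}(\bar\varpi,\varpi)-e^{2\tau}V|\psi|^2\big)x^{n-2}{\rm vol}_{\hat g},$$
where $\varpi=d\psi-\nu\psi(d\tau+d\ell)$. On the end, the leading part contains the total derivative $-\nu(\partial_\tau-\partial_\ell)|\psi|^2$. We remove it by adding $\nu(\partial_\tau-\partial_\ell)\big(\chi(\ell-\ell_0-1)|\psi|^2\big)$.

For large $\ell$, the model Lagrangian with respect to $d\tau\,d\mu$ is then
$$|\dot\psi|^2-|\partial_\ell\psi|^2-x^2|d_y\psi|_h^2+x\,\mathcal Q(\dot\psi,\partial_\ell\psi,x\,d_y\psi,\psi).\tag{3}$$
A dot means $\partial_\tau$, and $\mathcal Q$ is a quadratic form with real coefficients smooth in $(x,y)$ up to $x=0$. Set
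$$D'\psi=(\nabla^\gamma\psi,\ x^{\delta/2}\psi),\qquad D\psi=(\dot\psi,D'\psi).$$
The last term of (3) is $O(x^{1/2}|D\psi|^2)$.

From now on $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\Sigma,\mu)$ unless indicated otherwise. The spaces $L^p$ and $W^{j,1}$ consist of functions of $\tau\in\mathbb R$ with values in this space. The modified action is $\int\langle D\psi,\mathbf LD\psi\rangle\,d\tau$, with a bounded real symmetric matrix
$$\mathbf L=\mathbf L_0+B(\tau)=\begin{pmatrix}\mathbf a&\mathbf b^T\\ \mathbf b&-\mathbf c\end{pmatrix}.$$
The model part $\mathbf L_0$ is independent of $\tau$. Since $r^{-\delta}x^{-\delta}=e^{-\delta\tau}$,
$$\sup_\Sigma|\partial_\tau^jB(\tau)|\le C_j\,e^{-\delta\tau}\,1_{\tau\ge T-1},\tag{4}$$
with $C_j$ independent of $T$. The equation $P\phi=f$ becomes
$$D^*(\mathbf LD\psi+k)=0.\tag{5}$$
Here $k=(0,0,\varkappa f)$, with a smooth function $\varkappa>0$ chosen so that $\int\langle D\psi_1,k\rangle d\tau=\int\bar\phi_1f\,{\rm vol}_g$ for all $\phi_1$. We will also use (5) with general sources $k=(k_0,k')$.

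**Coercivity.** Let $A(\varphi)=\langle D'\varphi,\mathbf c_0D'\varphi\rangle$. For $\varphi\in C_c^\infty(\Sigma)$ it equals $\langle\varphi,N\varphi\rangle_{L^2(\mu_X)}$. Since $Z$ is timelike, (3) gives
$$A(\varphi)\ge c\|\nabla\varphi\|^2-C\|x^{1/2}\varphi\|^2.$$
On the end, $|\varphi(\ell)|^2\le2|\varphi(\ell_1)|^2+2|\ell-\ell_1|\int|\partial_\ell\varphi|^2d\ell$. Integrating against $x^\delta$ and averaging over $\ell_1$ bounds $\|x^{\delta/2}\varphi\|$ by $\|\nabla\varphi\|$ and a local $L^2$ norm. As $x^{1/2}=o(x^{\delta/2})$, there is a compact $K_0\subset\Sigma$ with
$$c\|D'\varphi\|^2\le A(\varphi)+C\|\varphi\|_{L^2(K_0)}^2.\tag{6}$$

So far (H) has not been used. With (H), (6) gives $A(\varphi)\ge c\|D'\varphi\|^2$. Let $\mathcal H$ be the completion of $C_c^\infty(\Sigma)$ in the norm $\|D'\varphi\|$, and put $\mathcal E=\mathcal H\oplus L^2$. By (M2) and (4), we can fix $T$ so large that, uniformly in $\tau$,
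$$E(\psi):=\langle\dot\psi,\mathbf a\dot\psi\rangle+\langle D'\psi,\mathbf cD'\psi\rangle\asymp\|D\psi\|^2\quad\text{on }\mathcal E.$$

## 3. Energy and frequency estimates

**Lemma 5.** *Let $(\psi,\dot\psi)\in C^\infty(\mathbb R;\mathcal E)$ and $k\in C^\infty(\mathbb R;L^2)$ satisfy (5), with $D\psi\to0$ and $k\to0$ as $\tau\to-\infty$. Then*
$$\|D\psi(\tau)\|\le C\int_{-\infty}^\tau\|\dot k\|\,ds.$$
*The same holds with $\mathbf L_0$ in place of $\mathbf L$.*

*Proof.* Pair (5) with $\dot\psi\in\mathcal H\cap L^2$ and take real parts. This gives
$$\frac d{d\tau}\big(E-2\,{\rm Re}\langle k',D'\psi\rangle\big)=-\langle D\psi,\dot BD\psi\rangle-2\,{\rm Re}\langle\dot k,D\psi\rangle.$$
Integrate, use $\|k(\tau)\|\le\int_{-\infty}^\tau\|\dot k\|$, and apply Gronwall's inequality with (4). ∎

Call a smooth solution $(\psi,k)$ of (5) *admissible* if its support lies in $\{w\ge0\}$, the support meets each $\{\tau\le s\}$ in a compact set, and $k\in W^{j,1}$ for all $j$. Retarded solutions with source in $C_c^\infty(\mathcal U)$ are admissible.

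Put $q_\pm(\sigma)=(1+e^{\mp2\pi\sigma})^{-1}$, and let $Q=q_\pm(-i\partial_\tau)$ for either sign. This operator is $1-\partial_\tau^2$ composed with convolution by an integrable function.

**Lemma 6.** *For admissible $(\psi,k)$ and all $j,m\in\mathbb N_0$,*
$$\|D\partial_\tau^j\psi\|_{L^\infty}\le C_j\|k\|_{W^{j+1,1}},\tag{7}$$
$$\|Q(k+BD\psi)\|_{L^1}\le C_m\big(\|Qk\|_{W^{1,1}}+\|(1+\partial_\tau)^{-m}k\|_{W^{1,1}}\big).\tag{8}$$

*Proof.* The function $\partial_\tau^j\psi$ solves (5) with source $\partial_\tau^jk+\sum_{i\ge1}\binom ji(\partial_\tau^iB)D\partial_\tau^{j-i}\psi$. Lemma 5, (4) and Gronwall's inequality give (7).

Next let $\Psi=(1+\partial_\tau)^{-m}\psi$, where $(1+\partial_\tau)^{-1}$ is convolution with $e^{-\tau}1_{\tau>0}$. By Leibniz's rule, $\Psi$ solves (5) with source
$$(1+\partial_\tau)^{-m}k+\sum_{i=1}^m(-1)^i\binom mi(1+\partial_\tau)^{-i}\big((\partial_\tau^iB)D\Psi\big).$$
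For $i\ge1$, the operator $\partial_\tau(1+\partial_\tau)^{-i}$ is convolution with a finite measure supported in $[0,\infty)$. Lemma 5 therefore gives
$$\|D\Psi(\tau)\|\le C\|(1+\partial_\tau)^{-m}k\|_{W^{1,1}}+C_m\int_{-\infty}^\tau1_{s\ge T-1}\,e^{-\delta s}\|D\Psi(s)\|\,ds.$$
Hence $\|D\Psi\|_{L^\infty}\le C_m\|(1+\partial_\tau)^{-m}k\|_{W^{1,1}}$.

Let $\check q$ be the convolution kernel of $Q$. The function $\mathsf m(s)=s\check q(s)$ is Schwartz, because $q_\pm'$ is. The kernel of $[Q,B]$ is
$$-\mathsf m(\tau-s)\int_0^1\dot B\big(s+\theta(\tau-s)\big)\,d\theta.$$
By (4), all its derivatives in $(\tau,s)$ lie in $L^1(\mathbb R^2;L^\infty(\Sigma))$. Writing $D\psi=(1+\partial_s)^mD\Psi$ and integrating by parts gives
$$\|[Q,B]D\psi\|_{W^{1,1}}\le C_m\|(1+\partial_\tau)^{-m}k\|_{W^{1,1}}.$$

Finally, $Q\psi$ solves (5) with source $Qk+[Q,B]D\psi$. By (7) it satisfies the hypotheses of Lemma 5. So $\|DQ\psi\|_{L^\infty}$ is bounded by the right side of (8). Since $QBD\psi=BDQ\psi+[Q,B]D\psi$, (8) follows from (4). ∎

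## 4. In the model, all energy is radiated

The homogeneous model equation conserves $E$ and preserves $C_c^\infty$ data. It therefore defines a strongly continuous unitary group on $(\mathcal E,E)$. We call its orbits *finite-energy solutions*. Any solution that is smooth in $\tau$ with values in $\mathcal E$ is an orbit, by energy conservation for differences.

**Proposition 7.** *For every finite-energy solution of the model, the limit*
$$\xi[\psi](w,y)=-\lim_{\tau\to\infty}(\partial_\ell\psi)(\tau,\tau-w,y)$$
*exists in $L^2_{\rm loc}(\mathbb R\times S)$, and $E(\psi)=2\|\xi[\psi]\|^2_{L^2(\mathbb R\times S)}$.*

*Proof.* **Step 1: the group has no eigenvectors.** We use Kato's monotonicity method [K]. Let $e^{i\sigma\tau}\varphi$ be a finite-energy solution. If $\sigma=0$, then $A(\varphi)=0$ and so $\varphi=0$. Otherwise we may assume $\sigma>0$ by conjugation, and then $\varphi,\nabla\varphi\in L^2$.

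The function $\varphi$ solves an elliptic equation. By (3), its principal part is the Laplacian of a metric $\gamma'$ such that $x^2\gamma'$ is smooth and equals $dx^2+h$ at $x=0$. By the normal form of [GL], a change of $(x,y)$ by $O(x^2)$ makes $x^2\gamma'=dx^2+h_x$.

In this step, norms are those of $L^2(S,dh)$ and a prime means $\partial_\ell$. Let $\mathcal A_\ell$ be the operator of the form $\mathfrak a(\varphi)=x^2\int|d_y\varphi|^2_{h_x}dh$. Then
$$\varphi''-\mathcal A_\ell\varphi+\sigma^2\varphi=\mathsf e,\qquad\|\mathsf e\|^2\le Cx^2\big(\|\varphi'\|^2+\|\varphi\|^2+\mathfrak a(\varphi)\big).$$
For large $\ell$, the derivative of the form satisfies $-\mathfrak a'\ge\frac32\mathfrak a$.

Put $J=\|\varphi'\|^2+\sigma^2\|\varphi\|^2-\mathfrak a(\varphi)$. For large $\ell$,
$$J'\ge\tfrac32\mathfrak a(\varphi)-Cx\big(J+2\mathfrak a(\varphi)\big)\ge-CxJ.$$
Thus $e^{-Cx}J$ is nondecreasing. It is also integrable, so $J\le0$.

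For $m\ge0$ put $\varphi_m=\ell^m\varphi$ and
$$J_m=\|\varphi_m'\|^2+\Big(\sigma^2-\frac\sigma\ell+\frac{m(m+1)}{\ell^2}\Big)\|\varphi_m\|^2-\mathfrak a(\varphi_m).$$
Direct computation gives
$$\begin{aligned}\ell^{-2}(\ell^2J_m)'={}&\frac{4m+2}\ell\|\varphi_m'\|^2+\Big(\frac{2\sigma^2}\ell-\frac\sigma{\ell^2}\Big)\|\varphi_m\|^2-\frac{2\sigma}\ell{\rm Re}\langle\varphi_m',\varphi_m\rangle\\&-\mathfrak a'(\varphi_m)-\frac2\ell\mathfrak a(\varphi_m)+2\,{\rm Re}\langle\varphi_m',\ell^m\mathsf e\rangle.\end{aligned}$$
For $\ell\ge2/\sigma$ the first line is nonnegative, and the last term is bounded in modulus by $Cx(J_m+2\mathfrak a(\varphi_m))$. So $(\ell^2J_m)'\ge-Cx\,\ell^2J_m$ for $\ell\ge\ell_1$, with $C$ and $\ell_1$ independent of $m$. Also
$$\ell^{-2m}J_m=J+\frac m\ell(\|\varphi\|^2)'+\Big(\frac{m(2m+1)}{\ell^2}-\frac\sigma\ell\Big)\|\varphi\|^2.\tag{9}$$

Suppose $\varphi(\ell_2)\ne0$ for some $\ell_2\ge\ell_1$. Then $J_m(\ell_2)>0$ for large $m$, and so $J_m>0$ on $[\ell_2,\infty)$. But $\|\varphi\|^2$ is integrable, so $(\|\varphi\|^2)'\le0$ at arbitrarily large $\ell$. At such points (9) is nonpositive, a contradiction. Hence $\varphi$ vanishes near infinity, and everywhere by elliptic unique continuation.

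By density, it now suffices to treat a real solution with $C_c^\infty$ data at $\tau=0$.

**Step 2: local decay in the mean.** The solution $\dot\psi$ also has finite energy. By elliptic regularity, $D\psi(\tau)$ is bounded in $H^1_{\rm loc}$. So $\{x^{1/8}D\psi(\tau)\}$ is relatively compact in $L^2$. By Step 1 and Wiener's theorem, its scalar product with any fixed vector tends to zero in quadratic mean. Finite-rank approximation gives $\int_0^s\|x^{1/8}D\psi\|^2d\tau=o(s)$.

On $\{w\le4W\}$ we have $x\le e^{4W-\tau}$. Therefore
$$I(W):=\int_0^\infty\!\!\int_{w\le4W}x^{1/4}|D\psi|^2\,d\mu\,d\tau=o(W)\qquad(W\to\infty).\tag{10}$$

**Step 3: bounded $w$.** This is Friedlander's argument [F, BVW]. By (3), $w-Cx$ is a time function far out on the end when $C$ is large. So, for $\tau\ge0$, $\psi$ vanishes in $\{u\le2u_0\}$ for some $u_0>0$.

Put $\rho=1/r$. By (2), $\tilde g=\rho^2g_0$ is a smooth Lorentzian metric in $(\rho,u,y)$ across $\rho=0$. For bounded $u$,
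$$\tilde g^{\rho\rho}=O(\rho^2),\qquad\tilde g^{\rho u}=-2+O(\rho),\qquad\tilde g^{uu}=O(1).$$
The equation is $\Box_{\tilde g}\psi+(N1)\psi=0$, which has smooth coefficients.

Fix $U$. For small $c>0$, the surface $\{\rho=c(u-u_0),\ u<U+1\}$ is spacelike. The data of $\psi$ on it vanish near $\rho=0$ and extend by zero. Past-directed causal curves cannot cross the null surface $\rho=0$ into $\rho<0$, and $u-C\rho$ decreases along them for a large constant $C$. Hence the domain of dependence contains $\{0\le\rho\le c(u-u_0),\ u\le U\}$, and $\psi$ is smooth up to $\rho=0$.

Now $\partial_\tau=u\partial_u-\rho\partial_\rho$ and $\partial_\ell=-u\partial_u-\rho\partial_\rho$. So $\xi$ exists, and the energy density $\mathfrak e$ tends to $2\xi^2$, uniformly for $w$ bounded above.

**Step 4: no energy escapes to $w=+\infty$.** We use a logarithmic version of the $r^p$ multiplier of [DR]. On the end put
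$$\mathsf p=\int_S(\dot\psi+\partial_\ell\psi)^2dh,\qquad\mathsf s=\int_Sx^2|d_y\psi|^2dh.$$
Adding the Noether identities of (3) for $\partial_\tau$ and $\partial_\ell$ gives
$$(\partial_\tau-\partial_\ell)\mathsf p+(\partial_\tau+\partial_\ell)\mathsf s+2\mathsf s=\partial_\tau\varepsilon_0+\partial_\ell\varepsilon_1+\varepsilon_2,\qquad|\varepsilon_i|\le Cx^{1/2}\!\int_S|D\psi|^2dh.$$

Let $\beta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $\theta(\ell)\ge0$ be supported on the end and equal to $\ell$ for large $\ell$. Multiply the identity by $\Theta=\theta(\ell)\beta(w/2W)$, integrate over $0\le\tau\le s$, and integrate by parts.

The coefficient of $\mathsf p$ is at least $\theta'\beta$, and that of $\mathsf s$ is $(2\theta-\theta')\beta$. Both are at least $\beta$ for large $\ell$. The term $\int\Theta(\mathsf p+\mathsf s)\,d\ell$ at $\tau=s$ has the favourable sign, and the other boundary terms are bounded. The errors and the region of bounded $\ell$ contribute $O(I(W))$. Letting $s\to\infty$,
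$$\int_0^\infty\!\!\int_{\ell>\ell_0,\ w\le2W}(\mathsf p+\mathsf s)\,d\ell\,d\tau\le C(1+I(W)).$$

By (3), the energy flux through level sets of $w$ is $\mathsf p+\mathsf s$ on the end, up to a density $O(x^{1/2}|D\psi|^2)$ on $\Sigma$. So local energy conservation gives, for large $W$,
$$\sup_{\tau\ge0}\Big|E(\psi)-\int_\Sigma\beta(w/W)\,\mathfrak e\,d\mu\Big|\le\frac CW(1+I(W)).$$
Let $\tau\to\infty$ using Step 3, and then $W\to\infty$ using (10). This gives $E(\psi)=2\|\xi\|^2$. ∎

## 5. Proof of Theorem 1

Let $L^2_w$ and $H^1_w$ denote spaces of functions of $w\in\mathbb R$ with values in $L^2(S)$.

**Lemma 8.** *There is a bounded linear map $\mathcal R:L^1\to L^2_w$, commuting with translations, with the following properties. For admissible $(\psi,k)$ put $F=\mathcal R(k+BD\psi)$. Then $\psi(\tau,\tau-w,\cdot)\to F(w)$ in $L^2(S)$ as $\tau\to\infty$, locally uniformly in $w$, and*
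$$\|F\|_{H^1_w}\le C\|k\|_{W^{2,1}}.\tag{11}$$
*For two admissible pairs,*
$$\int\big(\langle D\psi_1,k_2\rangle-\langle k_1,D\psi_2\rangle\big)d\tau=2\langle F_1,\partial_wF_2\rangle_{L^2_w}.\tag{12}$$

*Proof.* First consider the model equation with $k\in C_c^\infty$, and let $\psi$ be the retarded solution. Then $\Psi=\int_{-\infty}^\tau\psi$ solves the model equation with source $\int_{-\infty}^\tau k$. Lemma 5 gives $\|D\Psi\|_{L^\infty}\le C\|k\|_{L^1}$.

For large $\tau$ this source is the constant $\int k\,d\tau$. Since $A$ is coercive, there is a unique stationary solution $\Psi_\infty\in\mathcal H$ with that source, and $\|D'\Psi_\infty\|\le C\|k\|_{L^1}$. So for large $\tau$, $\Phi=\Psi-\Psi_\infty$ is a finite-energy solution with $\dot\Phi=\psi$.

Define $\mathcal Rk=\xi[\Phi]$. This map commutes with translations. By Proposition 7 it extends boundedly to $L^1$. Differentiating the translations gives $\xi[\psi]=\partial_w\mathcal Rk$.

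By Green's formula, the left side of (12) for the model equals $\langle\psi_1,\pi_2\rangle-\langle\pi_1,\psi_2\rangle$ at a late time, where $\pi=\mathbf a_0\dot\psi+\mathbf b_0^TD'\psi$. The equation for $\Phi_1$ says that $\pi_1=D'^*(\mathbf b_0\dot\Phi_1-\mathbf c_0D'\Phi_1)$. Substituting, the expression becomes the energy inner product of $\Phi_1$ and $\psi_2$. Proposition 7 now gives (12) for the model.

An admissible $\psi$ solves the model equation with source $\tilde k=k+BD\psi$. By (4) and (7), $\|\tilde k\|_{W^{1,1}}\le C\|k\|_{W^{2,1}}$. This proves (11).

Approximate $\tilde k$ in $W^{1,1}$ by sources in $C_c^\infty$. By Lemma 5, the corresponding model solutions converge to $\psi$ in energy, uniformly in $\tau$. So (12) holds with $\tilde k_i$ in place of $k_i$, and the terms containing $B$ cancel by symmetry.

The same approximation shows that $\partial_w[\psi(\tau,\tau-w,\cdot)]\to\partial_wF$ in $L^2_{\rm loc}$. As $\psi=0$ for $w<0$ and $F\in L^2_w$, we get $F=0$ for $w<0$. Integrating in $w$ gives the stated convergence. ∎

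**Proof of parts 1 and 2.** By Lemma 4 we may take $f\in C_c^\infty(\mathcal U)$. By Lemma 8, $Rf(u)=F(\log u)$ for $u>0$, and $Rf$ vanishes for $u\le1$. Here $F\in H^1_w$ depends continuously on $f$.

Let $\tilde F$ be the Fourier transform in $w$. We use the familiar thermal form of the vacuum on a half-line (see [KW]):
$$\int_{\pm\omega>0}|\omega|\,\|\widehat{Rf}(\omega)\|_{L^2(S)}^2\,d\omega=\int_{\mathbb R}\sigma\coth(\pi\sigma)\,q_\pm(\sigma)\,\|\tilde F(\sigma)\|_{L^2(S)}^2\,d\sigma.\tag{13}$$
To verify it for $F\in C_c^\infty$, note that $u_+^{i\sigma}$ has Fourier transform $\Gamma(1+i\sigma)(i\omega)^{-1-i\sigma}$ for $\omega\ne0$. Then apply Plancherel's theorem in $\log|\omega|$, using $|\Gamma(1+i\sigma)|^2=\pi\sigma/\sinh\pi\sigma$. The identity extends to $H^1_w$ by density, since convergence in $H^1_w$ implies uniform convergence. This proves part 1.

Since $\coth(\pi\sigma)(q_+-q_-)=1$, (13) and (12) give
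$$(\Lambda^+-\Lambda^-)(f_1,f_2)=-2i\langle F_1,\partial_wF_2\rangle=i\int\big(\bar f_1\,G_{\rm ret}f_2-\overline{G_{\rm ret}f_1}\,f_2\big){\rm vol}_g .$$
The right side is $i\langle f_1,Gf_2\rangle_{L^2(M)}$. Positivity is evident, and $RP=0$. This proves part 2.

**Proof of part 3.** By (13) and the Cauchy–Schwarz inequality,
$$\Lambda^\pm(f,f)\le C\,\|q_\pm(-i\partial_w)F\|_{L^2_w}\,\|F\|_{H^1_w}.$$
Since $\mathcal R$ commutes with translations, $q_\pm(-i\partial_w)F=\mathcal RQ(k+BD\psi)$. The first factor is therefore controlled by (8).

In a product chart of $\mathcal U$, with coordinates $(\tau,z)$, take $f_\zeta=f_*e^{i(\sigma\tau+\zeta'\cdot z)}$. Here $f_*\in C_c^\infty$ is fixed and $\zeta=(\sigma,\zeta')$. In any cone $\mp\sigma\ge c|\zeta|$, the right side of (8) is $O(|\zeta|^{1-m})$ for every $m$. The right side of (11) is $O(|\zeta|^2)$. So $\Lambda^\pm(f_\zeta,f_\zeta)$ decays rapidly in these cones.

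To globalize this we use Hilbert space valued distributions, as in [SVW, GHW]. Write (1) as $\Lambda^\pm(f_1,f_2)=\langle\kappa_\pm f_1,\kappa_\pm f_2\rangle$, where $\kappa_\pm$ takes values in a Hilbert space. For a vector $\mathsf v$ of that space, define a distribution $\phi_{\mathsf v}$ on $M$ by $\int\bar f\phi_{\mathsf v}\,{\rm vol}_g=\langle\kappa_\pm f,\mathsf v\rangle$. It solves $P\phi_{\mathsf v}=0$.

Over $\mathcal U$, the wave front set of $\phi_{\mathsf v}$ consists of null covectors with $\pm\sigma\ge0$. Since $\partial_\tau$ is future timelike, these lie in $\mathcal N^\pm$. Every future null geodesic from $K$ leaves all compact sets, so it enters $\mathcal U$ by Lemma 4(1). As $K$ is arbitrary, propagation of singularities [DH] gives ${\rm WF}(\phi_{\mathsf v})\subset\mathcal N^\pm$ on all of $M$.

Now take any chart, a cutoff $f_*$, and a closed cone of covectors that misses $\mathcal N^\pm$ over ${\rm supp}f_*$. For $\zeta$ in this cone, the vectors $|\zeta|^m\kappa_\pm f_\zeta$ are weakly bounded. By the Banach–Steinhaus theorem they are bounded. For all $\zeta$, $\kappa_\pm f_\zeta$ is polynomially bounded. The Cauchy–Schwarz inequality gives
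$${\rm WF}'(\Lambda^\pm)\subset(\mathcal N^\pm\cup0)\times(\mathcal N^\pm\cup0).$$

These two wave front sets are disjoint, and $\Lambda^+-\Lambda^-=iG$. So their union is ${\rm WF}'(G)$. By [DH], that is the set of pairs of nonzero null covectors on a common bicharacteristic. This proves the Hadamard condition.

**Proof of part 4.** It suffices to approximate an arbitrary element of $C_c^\infty(\mathbb R_u\times S)$. After a shift, it is a function $F(w,y)$ with compact support in $w>2$.

For large $s$ put $\psi_s=\chi(\tau-s)F(\tau-\ell,y)$. Then $(\partial_\tau^2-\partial_\ell^2)\psi_s\in C_c^\infty(\mathcal U)$. Write this function as $D^*k_s$, with $k_s=(0,0,\varkappa f_s)$ and $f_s\in C_c^\infty(\mathcal U)$. Let $\mathbf L_\flat$ be the matrix of the Lagrangian $|\dot\psi|^2-|\partial_\ell\psi|^2$. Then $\psi_s$ solves (5) with source $k_s+e_s$, where
$$e_s=(\mathbf L_\flat-\mathbf L)D\psi_s.$$

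On ${\rm supp}\,\psi_s$ we have $x\le Ce^{-\tau}$, and the time slices have bounded measure. So (3) and (4) give $\|e_s\|_{W^{j,1}}\le C_je^{-\delta s}$. Apply (11) to the admissible pair $(\psi_s-r^\nu G_{\rm ret}f_s,\ e_s)$. It shows that $Rf_s\to F$ in $H^1_w$. By (13), the convergence also holds in the norm of part 4.

Thus $\kappa_+\oplus\kappa_-$ has dense range. This is the standard criterion for purity of a quasi-free state [KW, GW1]. ∎

## 6. Applications

### Proof of Corollary 2

**(a)** Take $g_0=\eta$. Smooth $r$ in $|z|<t/2$, keeping it homogeneous of degree one, and put $v=(t^2-|z|^2)/r^2$. Near the light cone,
$$\eta=v\,dr^2+r\,dr\,dv-\tfrac14r^2(1-v)^2g_{\mathbb S^{n-2}}.$$
Also $e^{2\tau}=t^2-|z|^2$. So (M1), (M2) and (A1) hold. Condition (A2) follows from the hypothesis, because $\partial_r=L/2$ at fixed $u,y$.

Condition (H) does not depend on the choice of the homogeneous function $r$. Another choice only multiplies $\varphi$ and $\mu_X$ by smooth positive factors. With $r=t$ and coordinates $Y=z/t$ on the unit ball,
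$$N=-\partial_i(\delta^{ij}-Y^iY^j)\partial_j+\nu(\nu+1).\tag{14}$$
So (H) holds.

For (A3), put $\vartheta={\rm arsinh}\,u-r^{-\delta/2}$. In $|z|\ge t\ge1$ we have $r\langle u\rangle g^{-1}(d\vartheta,d\vartheta)=2\delta r^{-\delta/2}+O(r^{-\delta})$. Thus $\vartheta$ is a time function there for large $t$. Each set $J^+(K)\cap\{t\le t_0\}$ is compact. So $\vartheta$, and hence $u$, is bounded below on $J^+(K)$. This gives (A3).

**(b)** We reduce to (a). Decrease $\delta$ so that it is irrational and less than $1$. Suppose that on the cone $z=t\omega$, $|\omega|=1$, the components $\mathsf k(L,L)$ and $\mathsf k(L,e)$ are symbols of order $-\kappa$, where $\delta\le\kappa<1$. This holds initially with $\kappa=\delta$.

Consider the spatial vector field $\mathcal Y=\lambda(t,\omega)\,\omega+t\,\Xi(t,\omega)$, with $\Xi\perp\omega$. On the cone,
$$(\mathcal L_{\mathcal Y}\eta)(L,L)=-2\partial_t\lambda,\qquad(\mathcal L_{\mathcal Y}\eta)(L,e)=-t\,\partial_t\Xi\cdot e-t^{-1}\nabla_e\lambda.$$
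Integrate the first equation from $t=1$ and the second from $t=\infty$, so as to cancel $\mathsf k(L,L)$ and $\mathsf k(L,e)$. The resulting $\mathcal Y$ is a symbol of order $1-\kappa$.

Cut $\mathcal Y$ off to a conic neighbourhood of the cone and to large $t$. Then ${\rm id}+\mathcal Y$ is a diffeomorphism preserving $t$. It pulls $g$ back to $\eta+\mathsf k+\mathcal L_{\mathcal Y}\eta$, modulo symbols of order $-\kappa-\delta$. So (b) is preserved, and $\kappa$ improves to $\kappa+\delta$.

After finitely many steps $\kappa>1$. Taylor expansion off the cone shows that both components are $\mathcal O(r^{-\kappa})+\mathcal O(r^{-\delta}\hat v)$. This gives (a) with exponent $\min(\delta,\kappa-1)$. ∎

### Proof of Proposition 3

With $r=1/\rho$, the metrics of [VW, Definition 2.1] are $v\,dr^2+2r\,dr\,\alpha-r^2\tilde g$. Here $\alpha=\frac12dv+O(v)+O(\rho)$ and $\tilde g$ are smooth on the compactification. Let $X$ be the closed future cap, so that $S=S_+$, and obtain $g_0$ by restricting $\alpha$ and $\tilde g$ to the boundary. Then (M1) and (A1) hold. Substituting $d\rho=-r^{-2}dr$ and using (C) gives (A2) with $\delta=\frac12$.

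**(M2).** The field $Z$ is timelike over $\Sigma$ by definition. Replace $v$ by a concave nondecreasing function of $v$, equal to $v$ near $0$ and constant outside a thin collar. In that collar, $d\tau$ is a convex combination of $d\log r$ and $d\log r+\frac12d\log v$, which are both future timelike. Elsewhere $d\tau=d\log r$.

**(A3).** Near $S_+$,
$$g^{-1}(du,du)=O(\hat v^2),\qquad g^{-1}(du,dr)=2+O(\hat v),\qquad g^{-1}(dr,dr)=O(1).$$
So $u-C\langle u\rangle^2/r$ is a time function in a neighbourhood of $S_+$ when $C$ is large. All future null geodesics from $K$ tend to the radial set over $S_+$, which is attracting. By compactness, they enter this neighbourhood after a uniformly bounded flow time and stay there. From then on they satisfy $u\ge-c$.

These geodesics generate $\partial J^+(K)$. So for large $r_0$, the set $\{\rho<1/r_0\}\setminus\Omega_{c,r_0}$ misses $\partial J^+(K)$. This set is connected, because non-trapping forces every component of the boundary region $\{v<0\}$ to abut on $S_-$. It contains the far past of a null geodesic through $K$, which lies outside $J^+(K)$ by global hyperbolicity. Hence it misses $J^+(K)$, and (A3) follows.

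**(H).** Suppose $A(\varphi)<0$ for some $\varphi\in C_c^\infty(\Sigma)$. The model solution $\psi$ with data $(\varphi,0)$ has negative conserved energy. By (6), $\|\psi(\tau)\|_{L^2(K_0)}\ge c>0$ for all $\tau$.

Now $\chi(\tau)\psi$ is the retarded model solution for a compactly supported source. Translate this source to $\tau=+\infty$. The translates are bounded in every b-Sobolev space of weight $0$. By the boundedness of $P_-^{-1}$, their retarded solutions for $g$ are bounded in $L^2(\mathbb R\times K_0)$. Translated back, these solutions converge locally to $\chi\psi$, by Lemma 4(2) and local smooth convergence of the coefficients. So $\chi\psi\in L^2(\mathbb R\times K_0)$, a contradiction. Thus $A\ge0$.

If (H) fails, there are $\varphi_j\in C_c^\infty(\Sigma)$ of norm one in $L^2(\mu_X)$ with $A(\varphi_j)\to0$. By (6) they are bounded in $\mathcal H$. This space embeds compactly in $L^2(\mu_X)$, since $d\mu_X\asymp x^2d\mu$. Let $\varphi\ne0$ be a limit point.

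Every $\varphi_*\in C^\infty(X)$ belongs to $\mathcal H$, as one sees by cutting off at $\ell\sim j$. Hence
$$|\langle\varphi_j,N\varphi_*\rangle_{L^2(\mu_X)}|\le A(\varphi_j)^{1/2}A(\varphi_*)^{1/2}\to0.$$
So $\varphi$, extended by zero, is an $L^2$ solution of $N\varphi=0$ on the whole boundary at infinity, and it is smooth away from $S_+$. But $N$ is the Mellin transformed normal operator of [VW] at $\sigma=0$. Thus $0$ is a resonance of the retarded problem, a contradiction. ∎

### An example with trapping

On $\mathbb R_t\times\mathbb S^1_\theta\times\mathbb R_z^{n-2}$ take $g=dt^2-(1+t^2)d\theta^2-dz^2$. Use the model $dt^2-t^2d\theta^2-dz^2$, with $r=t$, $Y=z/t$ and $v=1-|Y|^2$. Then
$$N=-\partial_i(\delta^{ij}-Y^iY^j)\partial_j-\partial_\theta^2+\nu^2,$$
and all hypotheses of Theorem 1 hold. The null geodesics with $z$ constant never reach null infinity. Nevertheless the state (1) is pure and Hadamard.

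### Strict positivity in (H) cannot be dropped

On four-dimensional Minkowski space, take $V$ smooth and equal to $-2/t^2$ for $t\ge1$. By (14), the inequality in (H) holds with $\lambda_0=0$. All other hypotheses hold. For $t,t'>1$ the retarded kernel is
$$\frac{\delta(t-t'-|z-z'|)}{4\pi|z-z'|}+\frac{1_{t-t'>|z-z'|}}{4\pi tt'}.$$
Let $f\ge0$ be a nonzero test function supported in $t>1$. Then $Rf$ vanishes for $u\ll0$ and is a nonzero constant for $u\gg0$. So $|\widehat{Rf}|\sim c/|\omega|$ near $\omega=0$, and $\Lambda^\pm(f,f)=\infty$.
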